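\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\Fro}{\mathrm{F}}
\newcommand{\Xmin}{X_{\mathrm{min}}}

\title[Error bounds via autocorrelation]{Error bounds for passivity preserving model reduction via autocorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Breiten and Unger that bounds the $\Htwo$ distance of two passive systems by the $\Htwo$ distance of their spectral factors. The impulse response of a passive system is, up to a linear term, the autocorrelation of that of its spectral factor. The error is therefore a difference of two squares, and the bound follows from convexity and Plancherel's formula. Neither the Popov function nor the theory of Hardy spaces is needed. The resulting constant is never larger than the original one, and an example attains it. The same starting point gives a short proof that the minimal solution of the Kalman-Yakubovich-Popov (KYP) inequality minimizes the Hankel singular values of the spectral factor.
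\end{abstract}

\maketitle
{\footnotesize \textsc{Keywords:} passivity, model-order reduction, spectral factor, autocorrelation, $\Htwo$ error bound}

{\footnotesize \textsc{AMS subject classification:} 93A15, 93B11, 93C05}

\section{Introduction}
This note is concerned with the approximation of passive linear time-invariant systems
\begin{equation}
	\label{eqn:FOM}
	\Sigma = \left\{~\begin{aligned}
		\dot{x}(t) &= Ax(t) + Bu(t),\qquad x(0) = 0,\\
		y(t) &= Cx(t) + Du(t),
	\end{aligned}\right.
\end{equation}
with real coefficients, state $x(t)\in\R^n$, and input and output $u(t),y(t)\in\R^m$. We write $\Sigma=(A,B,C,D)$ and denote the \emph{transfer function} by $G(s)=C(sI_n-A)^{-1}B+D$. In passivity preserving model reduction, one looks for a passive \emph{reduced-order model} (ROM) $\tilde{\Sigma}$ with few states whose transfer function $\tilde{G}$ is close to $G$.

Classical answers to this problem rely on balancing \cite{DesP84} or on interpolation at spectral zeros \cite{Ant05,Sor05}. Breiten and Unger \cite{BreU22}, building on observations in \cite{BreMS22}, reduce a \emph{spectral factor} $H$ of $\Sigma$ instead, and recover a passive ROM from the reduced factor $\tilde{H}$. For the place of this method among more recent ones, see \cite{HolNSU23,SchMMV22}. It is justified by their main theorem \cite[Thm.~3.1]{BreU22}: if $\Sigma$ and $\tilde{\Sigma}$ are passive, minimal, and asymptotically stable, and if $G-\tilde{G}$ and $H-\tilde{H}$ belong to $\Htwo$, then
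\begin{equation}
	\label{eqn:BU}
	\|G-\tilde{G}\|_{\Htwo} \le \tfrac{1}{\sqrt{2}}\big(\|H^\top(-\cdot)\|_\infty+\|\tilde{H}\|_\infty\big)\,\|H-\tilde{H}\|_{\Htwo}.
\end{equation}

The proof in \cite{BreU22} is the only one we know of. It is not long, but it draws on three results: the factorization $G(s)+G(-s)^\top=H(-s)^\top H(s)$ of the Popov function, the boundary value theorem for the Hardy spaces of both half-planes \cite[Lem.~A.6.18]{CurZ95}, and the orthogonal decomposition of $L^2(\imath\R)$ into these spaces \cite[Thm.~A.6.22]{CurZ95}. We do without all three and start from the integral formula for the solution of a Lyapunov equation. This leads to the following results.
\begin{enumerate}
	\item Theorem~\ref{thm:main} gives \eqref{eqn:BU}, without minimality and with $\|H+\tilde{H}\|_\infty$ in place of the sum of the norms. The only theorem quoted in its proof is Plancherel's formula.
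	\item Theorem~\ref{thm:optimal} is a by-product. If $\tilde{H}$ is a locally $\Htwo$-optimal approximation of $H$, then the constant can be taken to be $\|H\|_\infty$, which does not involve the ROM.
	\item Theorem~\ref{thm:hankel} recovers the other principal theorem of Breiten and Unger, the comparison of Hankel singular values \cite[Thm.~3.6]{BreU22}. The controllability Gramian, its Cholesky factor, and the similarity transformation used there are not needed.
\end{enumerate}
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:main} contains the proofs. In Section~\ref{sec:example} we show that the factor $1/\sqrt{2}$ cannot be improved.

\subsection*{Notation}
We write $Z^*$ for the conjugate transpose of a matrix $Z$, and $\|Z\|_2$ and $\|Z\|_\Fro$ for its spectral and Frobenius norms. Inequalities between symmetric matrices refer to the semidefinite order. Objects that belong to $\tilde{\Sigma}$ carry a tilde. With the normalization of \cite{BreU22}, we set
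\begin{equation*}
	\|K\|_{\Htwo}^2 \vcentcolon= \sup_{\sigma>0}\int_{\R}\|K(\sigma+\imath\omega)\|_\Fro^2\dd\omega,\qquad
	\|K\|_\infty \vcentcolon= \sup_{\omega\in\R}\|K(\imath\omega)\|_2,
\end{equation*}
and $K\in\Htwo$ means that $K$ is analytic in the open right half-plane with $\|K\|_{\Htwo}<\infty$. Note that $\|K^\top(-\cdot)\|_\infty=\|K\|_\infty$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Spectral factors}
All systems below are \emph{asymptotically stable}, i.e., the eigenvalues of $A$ have negative real part. Let $X=X^\top$ solve the KYP inequality, which means that
\begin{equation}
	\label{eqn:KYP}
	\begin{bmatrix}
		-A^\top X-XA & C^\top-XB\\
		C-B^\top X & D+D^\top
	\end{bmatrix}
	= \begin{bmatrix}
		L^\top L & L^\top M\\
		M^\top L & M^\top M
	\end{bmatrix}
\end{equation}
for some $L\in\R^{k\times n}$ and $M\in\R^{k\times m}$. As in \cite[Sec.~3]{BreU22}, we call the system $(A,B,L,M)$, and also its transfer function $H(s)=L(sI_n-A)^{-1}B+M$, a \emph{spectral factor} of $\Sigma$. Passivity enters our arguments only through~\eqref{eqn:KYP}.

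By the upper left block of \eqref{eqn:KYP}, the derivative of $e^{A^\top\tau}Xe^{A\tau}$ is $-e^{A^\top\tau}L^\top Le^{A\tau}$. Integrating this, and reading off the lower left block, we find
\begin{equation}
	\label{eqn:gramian}
	X=\int_0^\infty e^{A^\top\tau}L^\top Le^{A\tau}\dd\tau,\qquad C=M^\top L+B^\top X.
\end{equation}

\subsection{Impulse responses and correlation}
Let $g(t)\vcentcolon=Ce^{At}B$ and $h(t)\vcentcolon=Le^{At}B$ for $t\ge0$, both extended by zero to $t<0$. Their Laplace transforms are $G-D$ and $H-M$. For bounded and integrable real matrix functions $a,b$ on $\R$, the \emph{Fourier transform} and the \emph{correlation} are
\begin{equation*}
	\hat{a}(\omega)\vcentcolon=\int_\R e^{-\imath\omega t}a(t)\dd t,\qquad
	(a\star b)(t)\vcentcolon=\int_\R a(\tau)^\top b(t+\tau)\dd\tau.
\end{equation*}
The function $a\star b$ is again bounded and integrable, and a shift of the integration variable shows
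\begin{equation}
	\label{eqn:rules}
	(a\star b)(-t)^\top=(b\star a)(t),\qquad \widehat{a\star b}=\hat{a}^*\,\hat{b}.
\end{equation}
Plancherel's formula states that $\int_\R\|\hat{a}\|_\Fro^2\dd\omega=2\pi\int_\R\|a\|_\Fro^2\dd t$. In particular, if $a$ vanishes for $t<0$ and has the Laplace transform $K$, then
\begin{equation}
	\label{eqn:H2}
	\|K\|_{\Htwo}^2=\sup_{\sigma>0}\,2\pi\int_0^\infty e^{-2\sigma t}\|a\|_\Fro^2\dd t
	=2\pi\int_0^\infty\|a\|_\Fro^2\dd t=\int_\R\|\hat{a}\|_\Fro^2\dd\omega.
\end{equation}

\section{Error bounds via autocorrelation}
\label{sec:main}

We now prove the theorem of Breiten and Unger in a slightly stronger form.

\begin{theorem}
	\label{thm:main}
	Let $\Sigma$ and $\tilde{\Sigma}$ be asymptotically stable systems with spectral factors $H$ and $\tilde{H}$, and suppose that $G-\tilde{G}$ and $H-\tilde{H}$ belong to $\Htwo$. Then
	\begin{equation}
		\label{eqn:main}
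		\|G-\tilde{G}\|_{\Htwo}\le\tfrac{1}{\sqrt{2}}\,\|H+\tilde{H}\|_\infty\,\|H-\tilde{H}\|_{\Htwo}.
	\end{equation}
	In particular, \eqref{eqn:BU} holds.
\end{theorem}

\begin{proof}
	Rational functions in $\Htwo$ vanish at infinity, so $D=\tilde{D}$ and $M=\tilde{M}$. Inserting \eqref{eqn:gramian} into $g(t)=Ce^{At}B$ gives
	\begin{equation}
		\label{eqn:auto}
		g=M^\top h+h\star h\qquad\text{on }(0,\infty),
	\end{equation}
	and likewise for $\tilde{g}$. To factor the difference of the two squares, put
	\begin{equation*}
		p\vcentcolon=h+\tilde{h},\qquad d\vcentcolon=h-\tilde{h},\qquad f\vcentcolon=2M^\top d+p\star d.
	\end{equation*}
	By \eqref{eqn:rules}, we have $\hat{f}(\omega)=(H+\tilde{H})(\imath\omega)^*\,\hat{d}(\omega)$ and, since $d(-t)=0$ for $t>0$,
	\begin{equation*}
		f(t)+f(-t)^\top=\big(2M^\top d+p\star d+d\star p\big)(t)=2\,(g-\tilde{g})(t),\qquad t>0.
	\end{equation*}
	Now \eqref{eqn:H2}, the convexity of $\|\cdot\|_\Fro^2$, and Plancherel's formula yield
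	\begin{align*}
		\|G-\tilde{G}\|_{\Htwo}^2
		&=2\pi\int_0^\infty\Big\|\frac{f(t)+f(-t)^\top}{2}\Big\|_\Fro^2\dd t
		\le\pi\int_\R\|f\|_\Fro^2\dd t\\
		&=\frac12\int_\R\|\hat{f}\|_\Fro^2\dd\omega
		\le\frac12\,\|H+\tilde{H}\|_\infty^2\,\|H-\tilde{H}\|_{\Htwo}^2.\qedhere
	\end{align*}
\end{proof}

\begin{remark}
	The ingredients are classical. Up to transposition, \eqref{eqn:auto} is the covariance formula for a linear system driven by white noise, on which stochastic realization theory is built, see \cite{And69}. It is the time-domain counterpart of the factorization of the Popov function. Writing a difference of noncommuting squares as a symmetrized product is a familiar device, used for instance in \cite{PowS70}. The idea of estimating $G-\tilde{G}$ through the quadratic dependence of $G$ on $H$ is that of \cite{BreU22}. There, the factor $1/\sqrt{2}$ comes from the orthogonality of two Hardy spaces. Here, it comes from averaging the two halves of the single function $f$.
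\end{remark}

Breiten and Unger recommend to choose $\tilde{H}$ as a locally $\Htwo$-optimal approximation of $H$. In this case, \eqref{eqn:auto} gives a constant that is known before the reduction.

\begin{theorem}
	\label{thm:optimal}
	In the setting of Theorem~\ref{thm:main}, suppose that $\tilde{B}$ is a local minimizer of $\|H-\tilde{H}\|_{\Htwo}$ when $\tilde{A}$, $\tilde{L}$, and $\tilde{M}$ are kept fixed. Then
	\begin{equation*}
		\|G-\tilde{G}\|_{\Htwo}\le\|H\|_\infty\,\|H-\tilde{H}\|_{\Htwo}.
	\end{equation*}
\end{theorem}

\begin{proof}
	Let $d=h-\tilde{h}$. By \eqref{eqn:H2}, the matrix $\tilde{B}$ solves a linear least-squares problem with normal equations
	\begin{equation}
		\label{eqn:wilson}
		\int_0^\infty d(\tau)^\top\tilde{L}e^{\tilde{A}\tau}\dd\tau=0.
	\end{equation}
	Multiplying from the right by $e^{\tilde{A}t}\tilde{B}$, we get $\tilde{h}\star\tilde{h}=h\star\tilde{h}$ on $(0,\infty)$. Hence, by \eqref{eqn:auto}, the error $g-\tilde{g}$ agrees on $(0,\infty)$ with $M^\top d+h\star d$. This function has the Fourier transform $H(\imath\omega)^*\hat{d}(\omega)$, so that
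	\begin{equation*}
		\|G-\tilde{G}\|_{\Htwo}^2\le\int_\R\|H(\imath\omega)^*\hat{d}(\omega)\|_\Fro^2\dd\omega\le\|H\|_\infty^2\,\|H-\tilde{H}\|_{\Htwo}^2.\qedhere
	\end{equation*}
\end{proof}

Equation \eqref{eqn:wilson} is one of Wilson's optimality conditions \cite{Wil70}. In \cite[Sec.~3]{BreU22}, it serves to compare the ROM with a projected model.

It remains to discuss the choice of $X$. The \emph{Hankel singular values} $\sigma_1\ge\sigma_2\ge\dots$ of a spectral factor are the singular values, continued by zeros, of the finite-rank operator $\Gamma\colon L^2(0,\infty;\R^m)\to L^2(0,\infty;\R^k)$ given by
\begin{equation*}
	(\Gamma u)(t)\vcentcolon=\int_0^\infty h(t+\tau)u(\tau)\dd\tau=Le^{At}x_u,\qquad
	x_u\vcentcolon=\int_0^\infty e^{A\tau}Bu(\tau)\dd\tau.
\end{equation*}
The next proof combines the usual reading of $\|\Gamma u\|^2$ as an output energy, see \cite{Glo84}, with the dimension count that underlies the min-max principle.

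\begin{theorem}
	\label{thm:hankel}
	Let $\Sigma$ be asymptotically stable, and let $\Gamma_1,\Gamma_2$ belong to spectral factors obtained from solutions $X_1\le X_2$ of the KYP inequality. Then $\sigma_j(\Gamma_1)\le\sigma_j(\Gamma_2)$ for all $j$. In particular, this holds if $X_1$ is the minimal solution $\Xmin$ and $X_2$ is any solution.
\end{theorem}

\begin{proof}
	By \eqref{eqn:gramian}, every $u$ satisfies $\|\Gamma_1u\|^2=x_u^\top X_1x_u\le x_u^\top X_2x_u=\|\Gamma_2u\|^2$. In the span of the first $j$ right singular vectors of $\Gamma_1$, choose a unit vector $u$ orthogonal to the first $j-1$ right singular vectors of $\Gamma_2$. Then $\sigma_j(\Gamma_1)\le\|\Gamma_1u\|\le\|\Gamma_2u\|\le\sigma_j(\Gamma_2)$.
\end{proof}

\section{An extremal example}
\label{sec:example}

For $\varepsilon\neq0$, put $\beta\vcentcolon=\varepsilon+\varepsilon^2/4$ and let $\Sigma_\varepsilon$ be given by
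\begin{equation*}
	A=\begin{bmatrix}-1&0\\1&-1\end{bmatrix},\qquad
	B=\begin{bmatrix}1\\0\end{bmatrix},\qquad
	C=\begin{bmatrix}\beta&\varepsilon^2/4\end{bmatrix},\qquad
	D=\tfrac12.
\end{equation*}
Then \eqref{eqn:KYP} holds with
\begin{equation*}
	X=\begin{bmatrix}2+\beta&\beta\\ \beta&\varepsilon^2/2\end{bmatrix}>0,\qquad
	L=\begin{bmatrix}-2&-\varepsilon\end{bmatrix},\qquad M=1,
\end{equation*}
so $\Sigma_\varepsilon$ is passive with storage function $\frac12x^\top Xx$. The transfer functions are
\begin{equation*}
	G_\varepsilon(s)=\frac12+\frac{\beta}{s+1}+\frac{\varepsilon^2}{4(s+1)^2},\qquad
	H_\varepsilon(s)=\frac{s-1}{s+1}\Big(1+\frac{\varepsilon}{1-s^2}\Big),
\end{equation*}
and the double pole of $G_\varepsilon$ shows that $\Sigma_\varepsilon$ is minimal. We compare $\Sigma=\Sigma_\varepsilon$ with $\tilde{\Sigma}=\Sigma_{-\varepsilon}$ for $0<\varepsilon<1$. Here
\begin{equation*}
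	G-\tilde{G}=\frac{2\varepsilon}{s+1},\qquad
	H-\tilde{H}=-\frac{2\varepsilon}{(s+1)^2},\qquad
	H+\tilde{H}=2\,\frac{s-1}{s+1},
\end{equation*}
whence $\|G-\tilde{G}\|_{\Htwo}^2=4\pi\varepsilon^2$, $\|H-\tilde{H}\|_{\Htwo}^2=2\pi\varepsilon^2$, and $\|H+\tilde{H}\|_\infty=2$. Thus \eqref{eqn:main} is an equality. Moreover, $\|H\|_\infty+\|\tilde{H}\|_\infty=2+\varepsilon$. Letting $\varepsilon\to0$, we see that the factor $1/\sqrt{2}$ is also optimal in \eqref{eqn:BU}.

\section{Summary}

A solution of the KYP inequality is the observability Gramian of the associated spectral factor. Inserting this Gramian into the impulse response turns the model reduction error into a difference of two autocorrelations, and the $\Htwo$ bound of Breiten and Unger follows, with a sharp constant, from convexity and Plancherel's formula (cf.~Theorem~\ref{thm:main}). Inserting it into the output energy of the Hankel operator gives their comparison of Hankel singular values. Neither argument requires the systems to be minimal.

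\end{document}
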